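\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[A short proof for intermediate $\beta$-shifts of finite type]{A short proof of the classification of intermediate $\beta$-shifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Sahlsten and Samuel showed that, for $1<\beta<2$ and $0<\alpha<2-\beta$, the subshift generated by $x\mapsto\beta x+\alpha \bmod 1$ is of finite type exactly when its two kneading invariants are periodic. We give a proof of a few lines, which yields both implications at once and makes no use of the lexicographic order. We also give short direct proofs of the other main results of their article, including the construction of non-transitive maps with a subshift of finite type for slopes whose greedy and lazy shifts are not sofic.
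\end{abstract}

\maketitle

\section{Introduction, motivation and statement of main results}

\subsection{Introduction and motivation}

\noindent Since the work of R\'enyi \cite{R:1957} and Parry \cite{P:1960}, expansions of real numbers in a base $\beta\in(1,2)$ have been studied by coding the orbits of interval maps of slope $\beta$. Given $\alpha\in[0,2-\beta]$, put $p=(1-\alpha)/\beta$. The \textit{intermediate $\beta$-transformations} are the self-maps of $[0,1]$ given by
\[
T^{+}_{\beta,\alpha}(x)=\begin{cases}\beta x+\alpha&\text{if } x<p,\\ \beta x+\alpha-1&\text{if } x\geq p,\end{cases}
\qquad
T^{-}_{\beta,\alpha}(x)=\begin{cases}\beta x+\alpha&\text{if } x\leq p,\\ \beta x+\alpha-1&\text{if } x>p.\end{cases}
\]
Writing $0$ whenever the orbit of $x$ uses the left branch and $1$ whenever it uses the right branch produces the \textit{expansions} $\tau^{\pm}_{\beta,\alpha}(x)\in\{0,1\}^{\mathbb N}$. The words $\tau^{\pm}_{\beta,\alpha}(p)$ are the \textit{kneading invariants}, and the \textit{intermediate $\beta$-shift} is
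\[
\Omega_{\beta,\alpha}=\tau^{+}_{\beta,\alpha}\bigl([0,1)\bigr)\cup\tau^{-}_{\beta,\alpha}\bigl((0,1]\bigr).
\]
(See Remark~\ref{rem:endpoints} concerning the endpoints.) The extreme values of $\alpha$ give the \textit{greedy} map $G_\beta=T^{+}_{\beta,0}$ and the \textit{lazy} map $L_\beta=T^{-}_{\beta,2-\beta}$. We call a map $T$ of $[0,1]$ \textit{transitive} if, for each non-empty open interval $J\subset[0,1]$, finitely many of the sets $T(J),T^2(J),\dots$ cover $(0,1)$.

Parry \cite{P:1960} determined which greedy shifts are of finite type, and Kalle and Steiner \cite{KS:2012} determined which intermediate shifts are sofic. The intermediate shifts of finite type were classified by Li, Sahlsten and Samuel \cite{LSS:2016}, whose theorem underlies the later density results of \cite{LSSS:2017,SLD:2022}. Their proof starts from the lexicographic description of $\Omega_{\beta,\alpha}$ due to Hubbard and Sparrow \cite{HS:1990}. It passes to a map on a larger interval, proves a combinatorial lemma on zero-full and one-full words, and then transfers the result back. The closest later argument that we know of is that of Ding and Sun \cite{DS:2026}, who treat the slope $-\beta$. They obtain necessity by comparing the follower sets of a long word and of its suffix, and sufficiency by building a Markov partition.

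Our observation is that words of length one suffice. Each branch maps onto one side of a cut of $[0,1]$, the cuts being at $\alpha$ and at $\beta+\alpha-1$. The shift is of finite type precisely when both cuts split it into two open pieces, and a cut does so precisely when the point of cutting has two different expansions. The first equivalence is a form of Parry's criterion that a one-sided subshift is of finite type if and only if its shift map is open \cite{P:1966}; see also Ito and Takahashi \cite{IT:1974}. We include its short proof. The related idea of disconnecting an interval along orbits to obtain an open map appears, for instance, in the work of Shultz \cite{S:2005}.

\subsection{Main results}

\noindent The statements below are those of \cite{LSS:2016}, with the same numbering; our contribution lies in the proofs. For $n\geq2$, the \textit{multinacci number} $\gamma_n$ is the root in $(1,2)$ of
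\[
P_n(x)=x^n-x^{n-1}-\dots-x-1.
\]
For $k\geq0$, let $\beta_{n,k}$ be the positive $2^k$-th root of $\gamma_n$.

\begin{theorem}[\cite{LSS:2016}]\label{thm:family}
Let $n\geq2$ and $k\geq1$, and put $\beta=\beta_{n,k}$ and $\alpha=1-\beta/2$. Then
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{it:nontrans} neither $T^{+}_{\beta,\alpha}$ nor $T^{-}_{\beta,\alpha}$ is transitive;
\item\label{it:sft} $\Omega_{\beta,\alpha}$ is of finite type;
\item\label{it:trans} $G_\beta$ and $L_\beta$ are transitive;
\item\label{it:nonsofic} neither $\Omega_{\beta,0}$ nor $\Omega_{\beta,2-\beta}$ is sofic, so neither is of finite type.
\end{enumerate}
\end{theorem}

Part \ref{it:sft} rests on the classification, which we state next, beginning with Parry's boundary cases. One argument will cover both theorems.

\begin{theorem}[\cite{P:1960}]\label{thm:Parry}
Let $1<\beta<2$. For $\alpha=0$, the shift $\Omega_{\beta,\alpha}$ is of finite type exactly when $\tau^{-}_{\beta,\alpha}(p)$ is periodic. For $\alpha=2-\beta$, it is of finite type exactly when $\tau^{+}_{\beta,\alpha}(p)$ is periodic.
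\end{theorem}

\begin{theorem}[\cite{LSS:2016}]\label{thm:main}
For $1<\beta<2$ and $0<\alpha<2-\beta$, the shift $\Omega_{\beta,\alpha}$ is of finite type exactly when $\tau^{+}_{\beta,\alpha}(p)$ and $\tau^{-}_{\beta,\alpha}(p)$ are both periodic.
\end{theorem}

\begin{corollary}[\cite{LSS:2016}]\label{cor:poly}
Let $1<\beta<2$. If $\Omega_{\beta,\alpha}$ is of finite type for some $\alpha\in[0,2-\beta]$, then $\beta$ is a root of a non-zero polynomial with coefficients in $\{-1,0,1\}$.
\end{corollary}

In \cite{LSS:2016}, Theorem~\ref{thm:family} is derived from the results of Palmer and Glendinning on transitivity, a realisation theorem for kneading invariants together with three inductions on explicit words, and the determination of the two smallest Pisot numbers. None of these is needed here. Parts \ref{it:nontrans} and \ref{it:sft} come from one rescaling identity, and part \ref{it:nonsofic} from a congruence modulo $4$. The only result we quote without proof, beyond textbook material, is the irreducibility of $P_n$, and it enters only in part \ref{it:nonsofic}.

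\subsection{Outline}

\noindent Section~\ref{sec:defs} fixes notation and records some elementary facts. The classification and its corollary are proved in Section~\ref{sec:main}, and Section~\ref{sec:family} deals with the family $\beta_{n,k}$.

\section{Definitions and auxiliary results}\label{sec:defs}

\subsection{Subshifts}\label{sec:subshifts}

\noindent Give $\{0,1\}^{\mathbb N}$ the product topology, let $\sigma$ be the left shift, and write $\omega|_m=\omega_1\cdots\omega_m$. The word $\omega$ is \textit{periodic} if $\sigma^m(\omega)=\omega$ for some $m\geq1$. A \textit{subshift} is a closed set $X$ with $\sigma(X)\subseteq X$. It is of \textit{finite type} if it consists of all sequences avoiding some finite list of finite words. The \textit{follower set} of a finite word $w$ is
\[
F(w)=\{\omega\in X\colon w\omega\in X\},
\]
and $w$ is \textit{allowed} if $F(w)\neq\emptyset$.

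A subshift is \textit{sofic} if it is a factor of a subshift of finite type, in other words if it is the set of labels of the infinite paths in a finite labelled graph \cite[Chapter 3]{LM:1995}. It then has finitely many follower sets, since $F(w)$ is determined by the set of end vertices of the paths labelled $w$.

The following is Parry's criterion \cite{P:1966}, in the form given in \cite[Proposition 2.5]{DE:2017}.

\begin{lemma}\label{lem:open}
A subshift $X$ is of finite type if and only if $F(0)$ and $F(1)$ are open in $X$.
\end{lemma}

\begin{proof}
Let $a\in\{0,1\}$. If the forbidden words have length at most $M+1$, then whether a given $\omega\in X$ lies in $F(a)$ depends only on $\omega|_M$, so $F(a)$ is open.

Conversely, if the compact sets $F(a)$ are open, they are unions of cylinders of $X$ of some common length $M$. Thus $a\omega\in X$ whenever $\omega\in X$ and $(a\omega)|_{M+1}$ is allowed. Adding one letter at a time on the left, we see that a word of length at least $M+1$ is allowed as soon as all its subwords of length $M+1$ are. Being closed, $X$ is therefore defined by forbidding the words of length $M+1$ that are not allowed.
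\end{proof}

\subsection{Intermediate $\beta$-shifts and expansions}

\noindent Fix $\beta\in(1,2)$ and $\alpha\in[0,2-\beta]$, and drop them from the notation. By definition $\sigma\circ\tau^{\pm}=\tau^{\pm}\circ T^{\pm}$, and if $\omega=\tau^{\pm}(x)$, then
\begin{equation}\label{eq:expansion}
x=\sum_{i=1}^{j}(\omega_i-\alpha)\beta^{-i}+\beta^{-j}(T^{\pm})^{j}(x)\qquad(j\geq0).
\end{equation}
We use three standard facts.

\begin{enumerate}[label=(\alph*)]
\item\label{f:inj} \textit{An expansion determines its point.} Indeed, \eqref{eq:expansion} gives $x=\pi(\omega)$, where $\pi(\omega)=\sum_{i\geq1}(\omega_i-\alpha)\beta^{-i}$. In particular, $\tau^{\pm}(x)$ is periodic if and only if $x$ is periodic under $T^{\pm}$.

\item\label{f:split} \textit{We have $\tau^{+}(x)\neq\tau^{-}(x)$ if and only if $x$ reaches $p$}, by which we mean that $(T^{\pm})^j(x)=p$ for some $j\geq0$. Indeed, the two orbits of $x$ agree up to their first visit to $p$, so the sign is immaterial, and at that visit they record different letters.

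\item\label{f:lim} \textit{Both expansions of $y$ tend to $\tau^{+}(x)$ as $y\downarrow x$, and to $\tau^{-}(x)$ as $y\uparrow x$.} Indeed, if $y>x$ is close enough to $x$, then for any prescribed number of steps the orbit of $y$ stays just to the right of the $T^{+}$-orbit of $x$, and so uses the same branches. The case $y<x$ is symmetric.
\end{enumerate}

For $0\leq u<v\leq1$, set
\[
\Omega(u,v)=\tau^{+}\bigl([u,v)\bigr)\cup\tau^{-}\bigl((u,v]\bigr).
\]
Every sequence in $[u,v]$ has a constant or strictly monotone subsequence, so \ref{f:lim} shows that $\Omega(u,v)$ is compact. In particular, $\Omega=\Omega(0,1)$ is a subshift.

\subsection{Symmetric intermediate $\beta$-transformations}\label{sec:symmetric}

\noindent This subsection is needed only for Theorem~\ref{thm:family}. The reflection $x\mapsto1-x$ conjugates $T^{\pm}_{\beta,0}$ to $T^{\mp}_{\beta,2-\beta}$ and exchanges the two letters. Hence the assertions about lazy maps and shifts follow from those about greedy ones.

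When $\alpha=1-\beta/2$, the coordinate $y=2x-1$ moves $p$ to $0$ and turns $T^{\pm}_{\beta,\alpha}$ into the odd map
\[
S_\beta(y)=\beta y-\operatorname{sgn}(y)\qquad(0<|y|\leq1),
\]
completed by $0\mapsto\mp1$. The next lemma is the classical renormalisation of this map, see \cite{P:1979}.

\begin{lemma}\label{lem:renorm}
Let $1<\beta<\sqrt2$ and $b=\beta-1$. Then $1-\beta b>b$ and, for $0<|y|\leq1$,
\[
|S_\beta(by)|\geq1-\beta b\qquad\text{and}\qquad S_\beta^{2}(by)=b\,S_{\beta^2}(y).
\]
\end{lemma}

\begin{proof}
We have $1-\beta b-b=2-\beta^2>0$. By oddness we may take $y>0$. Then $S_\beta(by)=\beta by-1\leq\beta b-1<0$, and so $S_\beta^2(by)=\beta(\beta by-1)+1=b(\beta^2y-1)$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:Parry} and \ref{thm:main} and Corollary~\ref{cor:poly}}\label{sec:main}

\begin{proof}[Proof of Theorems~\ref{thm:Parry} and \ref{thm:main}]
Put $q=\beta+\alpha-1$. The words of $\Omega$ beginning with $0$ form the set $\Omega(0,p)$, and those beginning with $1$ form $\Omega(p,1)$. The two branches map $[0,p]$ onto $[\alpha,1]$ and $[p,1]$ onto $[0,q]$, preserving order. Applying $\sigma$ therefore gives
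\[
F(0)=\Omega(\alpha,1)\qquad\text{and}\qquad F(1)=\Omega(0,q).
\]

For any $c\in(0,1)$, the closed sets $\Omega(0,c)$ and $\Omega(c,1)$ cover $\Omega$. If $c$ reaches $p$, then they are disjoint by \ref{f:inj} and \ref{f:split}, so both are open. If not, then they share the word $\tau^{+}(c)=\tau^{-}(c)$, which by \ref{f:lim} is the limit of $\tau^{+}(y)$ as $y\to c$ from either side. By \ref{f:inj}, the word $\tau^{+}(y)$ lies outside $\Omega(0,c)$ for $y>c$ and outside $\Omega(c,1)$ for $y<c$, so neither set is open.

If $0<\alpha<2-\beta$, then $\alpha,q\in(0,1)$, and Lemma~\ref{lem:open} now says that $\Omega$ is of finite type if and only if $\alpha$ and $q$ both reach $p$. Since $\alpha=(T^{+})^2(p)$ and $q=(T^{-})^2(p)$, this means that $p$ is periodic under both $T^{+}$ and $T^{-}$. By \ref{f:inj}, this is Theorem~\ref{thm:main}.

If $\alpha=0$, then $F(0)=\Omega$ and only the condition on $q$ remains. If $\alpha=2-\beta$, then $F(1)=\Omega$ and only the condition on $\alpha$ remains. This is Theorem~\ref{thm:Parry}.
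\end{proof}

\begin{remark}\label{rem:endpoints}
Our $\Omega$ is the usual kneading space. By \cite[Theorem 2]{HS:1990}, it is the set of words all of whose shifts lie lexicographically between $\tau^{+}(0)$ and $\tau^{-}(1)$, and this is the set with which the proofs in \cite{LSS:2016} work. Read literally, the definition in \cite{LSS:2016} also admits $\tau^{-}(0)$ and $\tau^{+}(1)$. These two words either belong to $\Omega$ already or violate the lexicographic bounds, and in the latter case they have to be discarded. Indeed, for $0<\alpha<2-\beta$ the space $\Omega\cup\{\tau^{-}(0),\tau^{+}(1)\}$ is never of finite type: its follower set $F(1)$ contains $\tau^{+}(q)$ but no $\tau^{+}(y)$ with $y>q$, and so is not open.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
The point $0$ is periodic under $T^{+}$, as it is fixed if $\alpha=0$ and lies on the cycle of $p$ otherwise. Likewise $1$ is periodic under $T^{-}$. Let $N$ be a common period, and put $\omega=\tau^{+}(0)$ and $\nu=\tau^{-}(1)$. Subtracting \eqref{eq:expansion} for $x=0$ from \eqref{eq:expansion} for $x=1$ gives
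\[
\beta^N=\sum_{i=1}^{N-1}(\nu_i-\omega_i)\beta^{N-i}+(1+\nu_N-\omega_N).
\]
If $\alpha>0$, then $p$ precedes $0$ on its cycle, so $\omega_N=1$. If $\alpha=0$, then $p$ precedes $1$ on its cycle, so $\nu_N=0$. In either case the constant term is $0$ or $1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:family}}\label{sec:family}

\noindent Fix $n\geq2$. For $k\geq1$ the number $\beta=\beta_{n,k}$ satisfies $\beta^2=\beta_{n,k-1}<2$, so Lemma~\ref{lem:renorm} applies with $b=\beta-1$. In the first two parts we use the coordinate $y$ of Section~\ref{sec:symmetric}.

\begin{proof}[Proof of Theorem~\ref{thm:family}\ref{it:nontrans}]
By Lemma~\ref{lem:renorm}, and since $0\mapsto\mp1\mapsto\mp b$, the even iterates of $[-b,b]$ lie in $[-b,b]$ and the odd iterates lie in $\{|y|\geq1-\beta b\}$. None of them meets the non-empty interval $(b,1-\beta b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}\ref{it:sft}]
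We show by induction on $k\geq0$ that the orbit of $1$ under $S_{\beta_{n,k}}$ arrives at $0$. For $k=0$ we have $1=\gamma_n^{-1}+\dots+\gamma_n^{-n}$, and each application of $S_{\gamma_n}$ shortens this sum by its last term, so $n$ steps lead to $0$. For $k\geq1$ and $\beta=\beta_{n,k}$, suppose that the orbit of $1$ under $S_{\beta^2}$ first arrives at $0$ after $m$ steps. As $S_\beta(1)=b$, Lemma~\ref{lem:renorm} gives
\[
S_\beta^{2m+1}(1)=S_\beta^{2m}(b)=b\,S_{\beta^2}^{m}(1)=0,
\]
completing the induction. By oddness the orbit of $-1$ also arrives at $0$. Hence $p$ is periodic under both $T^{+}$ and $T^{-}$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}\ref{it:trans}]
We recall the standard argument. The map $G_\beta$ sends an open interval not containing $p$ onto an open interval $\beta$ times as long. So some iterate of a given open interval $J$ is an open interval containing $p$, and the next iterate contains an interval $[0,\varepsilon)$. Since $G_\beta([0,\varepsilon))\supseteq[0,\min\{\beta\varepsilon,1\})$, a later iterate of $J$ contains $[0,1)$.
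\end{proof}

The last part needs an arithmetic lemma. Here we use that $P_n$ is irreducible over $\mathbb Q$ for every $n\geq2$, see \cite{B:1951}.

\begin{lemma}\label{lem:conjugate}
For $k\geq1$, the number $\beta=\beta_{n,k}$ has a Galois conjugate $z\neq\beta$ with $|z|=\beta$.
\end{lemma}

\begin{proof}
Let $\delta=\sqrt{\gamma_n}=\beta^{2^{k-1}}$. It suffices to show that $-\delta$ is a conjugate of $\delta$. The embedding $\delta\mapsto-\delta$ of $\mathbb Q(\delta)$ in $\mathbb C$ then extends to $\mathbb Q(\beta)$, and the image $z$ of $\beta$ satisfies $z^{2^{k-1}}=-\delta$.

Suppose otherwise. The minimal polynomials $f(x)$ of $\delta$ and $\pm f(-x)$ of $-\delta$ are then distinct monic irreducible factors of $P_n(x^2)$ in $\mathbb Z[x]$. Their degree is at least $n$, because $\gamma_n\in\mathbb Q(\delta)$. Hence
\[
P_n(x^2)=(-1)^nf(x)f(-x),\qquad\text{where } f(x)=x^n+a_1x^{n-1}+a_2x^{n-2}+\dots+a_n.
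\]
Modulo $2$ this reads $P_n(x^2)\equiv f(x)^2\equiv f(x^2)$, so every $a_i$ is odd. Comparing the coefficients of $x^{2n-2}$ now gives $-1=2a_2-a_1^2\equiv1\pmod4$, which is absurd.
\end{proof}

What remains is the classical argument that such a conjugate prevents the greedy shift from being sofic; compare \cite{P:1960,B:1989}.

\begin{proof}[Proof of Theorem~\ref{thm:family}\ref{it:nonsofic}]
Take $\alpha=0$, and put $\nu=\tau^{-}(1)$ and $x_j=(T^{-})^j(1)\in\mathbb Q(\beta)$. For $\omega\in F(\nu|_j)$, equation \eqref{eq:expansion} gives
\[
1\geq\pi(\nu|_j\,\omega)=1+\beta^{-j}\bigl(\pi(\omega)-x_j\bigr),
\]
with equality for $\omega=\sigma^j(\nu)$. Thus $x_j=\max\pi(F(\nu|_j))$.

Suppose that $\Omega_{\beta,0}$ is sofic. Then the $x_j$ take only finitely many values, and so do their images under the embedding $\beta\mapsto z$ given by Lemma~\ref{lem:conjugate}. Applying this embedding to \eqref{eq:expansion} with $x=1$ and letting $j\to\infty$, we obtain
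\[
1=\operatorname{Re}\sum_{i\geq1}\nu_iz^{-i}<\sum_{i\geq1}\nu_i\beta^{-i}=1.
\]
The inequality is strict because $\nu_1=1$ and $\operatorname{Re}(z^{-1})<\beta^{-1}$. This contradiction finishes the proof.
\end{proof}

\end{document}
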